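# Essentially normal pieces of the standard noncommuting tuple

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homogeneous ideal of noncommutative polynomials determines compressions of the left and of the right creation operators on the full Fock space. If the ideal contains the commutators, these compressions are essentially normal, by the recent solution of the Arveson–Douglas conjecture. We find all homogeneous ideals for which both compressions are essentially normal. This happens exactly when the commutator ideal of the quotient algebra is nilpotent and, in every noncommuting upper triangular $2\times2$ solution of the relations, the two diagonal tuples have equal length. For a semiprime quotient, essential normality of the left compression alone forces commutativity. We apply this to dilations and to representations of Cuntz algebras.

## 1. Introduction

Arveson [Ar1] proved that the standard commuting tuple on the Boson Fock space is normal modulo the compact operators. Much of the dilation theory of commuting tuples rests on this property, which also makes sense for tuples that do not commute.

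**Definition 1.** A tuple $T=(T_1,\dots,T_d)$ of Hilbert space operators is a *row contraction* if $\sum T_iT_i^*\le I$, and a *row coisometry* if equality holds. A row coisometry of commuting normal operators is a *spherical unitary*. A tuple is *essentially normal* if all $[T_i^*,T_j]$ are compact.

By Fuglede's theorem, the commutators $[T_i,T_j]$ of an essentially normal tuple are compact too.

Every row contraction has a minimal dilation to isometries with orthogonal ranges (see [Po1]). Bhat, Bhattacharyya and Dey [BBD] showed that, for a commuting tuple, the maximal commuting piece of this dilation is the standard commuting dilation. They deduced that the resulting representations of the Cuntz algebra are direct integrals of GNS representations of Cuntz states.

Commutativity can be replaced by the relations in any homogeneous ideal $J$ of the free algebra [BDZ, Po2, SS]. The Boson Fock space is then replaced by the orthogonal complement of $J$ in the full Fock space. This space carries a left shift $S$ and a right shift $R$. The quotient of $C^*(S)$ by the compact operators is the Cuntz–Pimsner algebra of the associated subproduct system [Vi]. It has been studied for special families of ideals, for instance in [KS, BGN], and it is commutative exactly when $S$ is essentially normal.

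Arveson conjectured that $S$ is essentially normal whenever $J$ contains all commutators, and Douglas refined the conjecture (see [Ar2, Do]). After many partial results, among them [GW, Sh, EE], it has now been proved by Bruce and Dor-On [BD] and by Ding, Fang and Tang [DFT]. One may then ask which relations, commutative or not, lead to essential normality.

Our main result, in Section 3, determines all homogeneous ideals for which $S$ and $R$ are essentially normal. No finiteness condition is imposed on $J$. The answer is that the commutator ideal of the quotient algebra must be nilpotent and that a metric condition must hold for $2\times2$ matrices. These conditions are studied in Section 2. The second resembles the distinguished variety condition for quotient modules over the polydisc [WZ]. Necessity comes from an index argument. For sufficiency we take the Arveson–Douglas theorem as input and extend its estimate to modules of growing multiplicity. Sufficiency covers, in particular, all Lie nilpotent quotients.

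For the left shift alone we prove a wider sufficient condition. We also prove that a semiprime quotient with essentially normal left shift is commutative. We do not obtain a full classification for the left shift alone, and the example at the end of Section 4 shows that the obvious guess is false. The rest of Section 4 carries the main theorem of [BBD] over to the ideals found here.

Throughout, $d\ge2$ and $F=\bigoplus F_n$ is the free algebra on $x_1,\dots,x_d$. The words are orthonormal, so $F_n=(\mathbb C^d)^{\otimes n}$. We fix a homogeneous two-sided ideal $J\ne F$, put $A=F/J$, and identify $A_n$ with $F_n\ominus J_n$. On the completion of $A$ the two shifts are
$$S_ia=x_ia,\qquad R_ia=ax_i .$$
The operator $I-\sum S_iS_i^*$ is the projection onto the vacuum. A tuple $T$ *satisfies* $J$ if $f(T)=0$ for all $f\in J$. The commutator ideals of $F$ and $A$ are denoted by $\mathfrak C$ and $C$.

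Let $\mathcal P_n=F_n\ominus\mathfrak C_n$ be the space of symmetric tensors, $\operatorname{sym}$ the projection onto it, and $b_n=\dim\mathcal P_n\asymp n^{d-1}$. We identify $\mathcal P=\bigoplus\mathcal P_n$ with $\mathbb C[z_1,\dots,z_d]$ and write $Z_i$ for multiplication by $z_i$. On $\mathcal P_n$, $n\ge1$,
$$Z_i^*=\frac{\partial_i}{n},\qquad \sum Z_iZ_i^*=I,\qquad \sum Z_i^*Z_i=\frac{n+d}{n+1}I .$$
The letter $E$ denotes a finite dimensional Hilbert space, and $\sigma$ is normalized measure on the unit sphere of $\mathbb C^d$. For $\phi\in\mathcal P_n\otimes E$,
$$|\phi(z)|\le\|\phi\||z|^n,\qquad \|\phi\|^2=b_n\int|\phi|^2d\sigma,\qquad \phi(z)=b_n\int\langle z,v\rangle^n\phi(v)\,d\sigma(v).\tag{1.1}$$
We use the Arveson–Douglas theorem in the following form ([DFT, Theorem A]; see also [BD]): *for every graded submodule $L\subseteq\mathcal P\otimes E$, in any number of variables, there is a constant $c$ such that*
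$$\operatorname{dist}(Z_i^*\xi,L)\le c\,n^{-1/2}\|\xi\|\qquad(\xi\in L_n,\ n\ge1).\tag{1.2}$$

The value of $c$ may change from line to line. We say that a linear map is onto *at cost* $t$ if it has a right inverse of norm at most $t$.

## 2. Triangular Points and Twisted Central Series

**Definition 2.** A *triangular point* of $J$ is a noncommuting tuple of matrices
$$T_i=\begin{pmatrix}z_i&t_i\\0&w_i\end{pmatrix},\qquad 1\le i\le d,$$
which satisfies $J$. The ideal $J$ is *balanced* if $|z|=|w|$ for every triangular point, where $|\cdot|$ is the Euclidean norm.

**Proposition 3.** *Suppose that all $[S_i,S_j]$ are compact. Then:*

*(i) every row coisometry satisfying $J$ is commuting;*

*(ii) every finite dimensional irreducible representation of $A$ is one dimensional;*

*(iii) $|w|\le|z|$ for every triangular point.*

*If all $[R_i,R_j]$ are compact as well, then $J$ is balanced.*

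**Proof:** Let $T$ be a row coisometry on $\mathcal H$ satisfying $J$. The maps $\mu_n:A_n\otimes\mathcal H\to\mathcal H$, $a\otimes h\mapsto a(T)h$, are coisometries. For $f=[x_i,x_j]$ we have $f(T)\mu_n=\mu_{n+2}(f(S)\otimes I)$. Hence $\|f(T)\|\le\|f(S)|_{A_n}\|\to0$, which proves (i).

Now let $T$ be a nonzero tuple of matrices satisfying $J$. By the Perron–Frobenius theorem for cones, the map $Y\mapsto\sum T_iYT_i^*$ has an eigenvector $Y\ge0$ whose eigenvalue is its spectral radius $\lambda$. The range of $Y$ is invariant under $T$. If $Y$ is invertible, then $\lambda>0$, and $(\lambda^{-1/2}Y^{-1/2}T_iY^{1/2})_i$ is a row coisometry satisfying $J$. In that case $T$ is commuting. This proves (ii).

For a triangular point with $|w|>|z|$ we have $\lambda=|w|^2$. The only invariant line is the first axis, and the matrix unit $e_{11}$ has eigenvalue $|z|^2$. So $Y$ is invertible, which is impossible. This proves (iii). Reversal of words interchanges $S$ with $R$ and $z$ with $w$, and the last assertion follows. ♦

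Next we give a structural form to these conditions.

**Definition 4.** A *twisted central series* of $A$ is a chain of two-sided ideals $A=I_0\supseteq\dots\supseteq I_k=0$, together with linear maps $U_1,\dots,U_k$ of $F_1$, such that
$$ax-(U_lx)a\in I_l\qquad(a\in I_{l-1},\ x\in F_1).$$
It is *unitary*, or *contractive*, if all the $U_l$ are so. We extend each $U_l$ to a unital endomorphism of $F$.

**Lemma 5.** *If $A$ has such a series, then $C^k=0$, and for $f,g_1,\dots,g_k\in F$,*
$$fg_1\cdots g_k\equiv\sum_{\emptyset\ne X\subseteq\{1,\dots,k\}}(-1)^{|X|+1}\Big(\prod_{l\in X}U_lg_l\Big)f\Big(\prod_{l\notin X}g_l\Big)\pmod J.\tag{2.1}$$
*The first product is in decreasing order and the second in increasing order. If the series is unitary, then $J$ is balanced.*

**Proof:** By induction on the length of words, $a\mapsto ag-(U_lg)a$ maps $I_{l-1}$ into $I_l$ for every $g\in F$. Composing these maps for $l=1,\dots,k$ gives (2.1). For $a\in I_{l-1}$ we have, modulo $I_l$,
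$$ahg\equiv(U_lg)ah\equiv U_l(gh)a\equiv agh.$$
So $I_{l-1}C\subseteq I_l$, and $C^k=0$.

For a triangular point $T$, the image of $A$ contains $e_{12}$. Choose $l$ such that $e_{12}$ lies in the image of $I_{l-1}$ but not in that of $I_l$. Then $x(w)=(U_lx)(z)$ for all $x\in F_1$. If $U_l$ is unitary, this gives $|z|=|w|$. ♦

**Proposition 6.** *Suppose that $J$ is balanced. Then, for each $k\geq 1$, the algebra $A/C^k$ has a unitary twisted central series, and $C^k$ is finitely generated as a right ideal.*

**Proof:** Left and right multiplication make $C/C^2$ a module over $\mathbb C[z,w]$, generated by the $[x_i,x_j]$. Let $(z,w)$ be a point of its support with $z\ne w$. There is a nonzero functional $\lambda$ on $C$ with
$$\lambda(fug)=f(z)\lambda(u)g(w)\qquad(f,g\in F,\ u\in C).$$
In particular $J$ vanishes at $z$ and $w$. Choose $x\in F_1$ with $x(z)\ne x(w)$. Then
$$a\mapsto\begin{pmatrix}a(z)&\lambda(xa-ax)\\0&a(w)\end{pmatrix}$$
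is a representation of $A$ which does not vanish on $C$. Hence $|z|=|w|$ on the whole support.

Take a finite filtration of $C/C^2$ whose factors are coordinate rings of irreducible varieties $V$ in the support. We use polarization, as in Calabi's rigidity theorem [Ca]. The function $\langle z,z'\rangle-\langle w,w'\rangle$ on $V\times V$ is holomorphic in the first point, antiholomorphic in the second, and zero on the diagonal. It therefore vanishes identically. So on $V$ the vector $w$ is the image of $z$ under a fixed unitary. Each factor thus satisfies $ax=(Ux)a$ for some unitary $U$ of $F_1$.

Bimodules of this kind are closed under quotients and tensor products over $\mathcal P$. Since $C^j/C^{j+1}$ is a quotient of the $j$-th tensor power of $C/C^2$, it has a finite filtration with such factors. The bimodule $A/C$ is of this kind with $U=I$. This proves the first assertion.

Each factor of $C/C^2$ is cyclic as a right module. So $C=\sum u_iA+C^2$ for finitely many homogeneous $u_i$. Induction on the degree gives $C=\sum u_iA$, and hence $C^k=\sum u_{i_1}\cdots u_{i_k}A$. ♦

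**Example 7.** (a) Suppose that $A$ is nilpotent as a Lie algebra. This is the case for the noncommutative thickenings of Kapranov [Ka]. Then $C$ is nilpotent by a theorem of Jennings [Je]. There are no triangular points, because $(\operatorname{ad}x)^ke_{12}=(x(z)-x(w))^ke_{12}$ forces $z=w$. So $A$ has a unitary twisted central series.

(b) The relations $x_2x_1=qx_1x_2$ and $x_2^2=0$ give $C^2=0$, and they are balanced exactly when $|q|=1$. In that case $\|x_1^nx_2\|^2=1/(n+1)$. For $q\ne1$ it follows that $\|[S_1^*,S_2]|_{A_n}\|\sim|1-q|\,n^{-1/2}$. So the rate $1/n$ of the commutative theory does not persist.

## 3. Essentially Normal Shifts

**Theorem 8.** (Main Theorem) *For a homogeneous ideal $J$ the following are equivalent.*

*(i) $S$ and $R$ are essentially normal.*

*(ii) All $[S_i^*,S_j]$ and $[R_i^*,R_j]$ lie in some Schatten class of finite exponent.*

*(iii) $C$ is nilpotent and $J$ is balanced.*

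*(iv) $A$ has a unitary twisted central series.*

Recall that $A$ is *semiprime* if it has no nonzero nilpotent ideal. For such algebras one shift is enough.

**Theorem 9.** *If $A$ is semiprime, then $S$ is essentially normal if and only if $A$ is commutative.*

The analytic part of the Main Theorem is the next result. It is needed for necessity too, since it lets us split off the quotients $A/C^k$. We have not tried to optimize the exponent.

**Theorem 10.** *Suppose that $A$ has a contractive twisted central series. Let $N$ be the quotient of $F\otimes E$ by a graded left submodule containing $J\otimes E$, with the quotient norm, and let $T_i$ be multiplication by $x_i$. Then for every $\gamma<1/(4d+4)$,*
$$\|[T_i^*,T_j]|_{N_n}\|=O(n^{-\gamma}).$$

Its proof is the longest part of the paper and is given at the end of this Section. We first deduce Theorems 8 and 9 from it. An index argument will bound the growth of $C^k$ in terms of its annihilator. An algebraic argument will then show that the annihilator keeps increasing until $C^k=0$. The first of these uses the Dirac operator of [Ar2].

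**Lemma 11.** *Let $\mathcal H=\bigoplus_{n\ge0}\mathcal H_n$ with all $\mathcal H_n$ finite dimensional. Let $T$ be a tuple of bounded operators of degree one whose image in the Calkin algebra is a spherical unitary. Suppose that the joint spectrum of this image lies in an algebraic cone of dimension at most $r$. Then $\dim\mathcal H_n$ agrees for large $n$ with a polynomial of degree less than $r$. For $r=0$ this means that $\mathcal H$ is finite dimensional.*

**Proof:** Choose linear forms $\ell_1,\dots,\ell_r$ with no common zero on the cone other than $0$. Let $\epsilon_j$ be the creation operators on the exterior algebra $\Lambda\mathbb C^r$, and put
$$\mathcal D=\sum_j\big(\epsilon_j\otimes\ell_j(T)+\epsilon_j^*\otimes\ell_j(T)^*\big).$$
Modulo compact operators, $\mathcal D^2=I\otimes\sum\ell_j(T)^*\ell_j(T)$, which is invertible. So $\ker\mathcal D$ is finite dimensional. The operator $\mathcal D$ preserves each space $\bigoplus_j\Lambda^j\mathbb C^r\otimes\mathcal H_{n+j}$ and interchanges its even and odd parts. Hence $\sum_j(-1)^j\binom rj\dim\mathcal H_{n+j}=0$ for large $n$. ♦

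The second lemma uses a variant of Goldie's reduced rank, with a growth bound in place of a chain condition.

**Lemma 12.** *Suppose that every finite dimensional irreducible representation of $A$ is one dimensional. Let $M$ be a homogeneous ideal with $\dim M_n=O(n^{r-1})$, where $r\ge1$. Let $\mathfrak p\supseteq C$ be a homogeneous prime ideal such that $A/\mathfrak p$ has Krull dimension at least $r$. Then there is $q$ such that every finite subset of $MC^q$ is annihilated on the left by some homogeneous $g\notin\mathfrak p$.*

**Proof:** Call a graded left module *negligible* if each homogeneous element is annihilated by some homogeneous $g\notin\mathfrak p$. Since $A/\mathfrak p$ is a domain, such elements $g$ can be multiplied. Hence one $g$ serves for any finite subset. Also, negligible modules are closed under submodules, quotients, extensions and sums.

For a graded left module $B$, let $\rho(B)$ be the supremum of the number of non-negligible factors in a finite chain of graded submodules. A non-negligible module contains a homogeneous element whose annihilator lies in $\mathfrak p$. So it has a shifted copy of $A/\mathfrak p$ as a subquotient. As $\dim(A/\mathfrak p)_n\ge\binom{n+r-1}{r-1}$, we get $\rho(M)<\infty$.

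We show by induction on $\rho(B)$ that, for every graded bimodule $B$ with $\rho(B)<\infty$, some $BC^q$ is negligible. The largest negligible left submodule of $B$ is a sub-bimodule. Dividing by it, we may assume that $B\ne0$ and that $B$ has no nonzero negligible submodule.

Among the homogeneous $u\in B$ with annihilator in $\mathfrak p$, choose one with $\rho(Au)$ least. Since $Au/\mathfrak pu\cong A/\mathfrak p$, we have $\rho(\mathfrak pu)<\rho(Au)$. By minimality $\mathfrak pu$ is negligible, so $\mathfrak pu=0$. Therefore
$$B'=\{b\in B:\mathfrak pb=0\}$$
is a nonzero graded sub-bimodule. As a left module over $A/\mathfrak p$ it is torsion free, of some finite rank $q'\le\rho(B)$.

Right multiplication on $B'$ represents $A$ by $q'\times q'$ matrices over the fraction field of $A/\mathfrak p$. The entries lie in a finitely generated commutative domain over $\mathbb C$. Reduction modulo any maximal ideal of this domain gives a complex representation. It is triangularizable by hypothesis, so it annihilates $C^{q'}$. By the Nullstellensatz, $B'C^{q'}=0$.

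By induction, some $(B/B')C^{q''}$ is negligible. Right multiplication by an element of $C^{q'}$ factors through $B/B'$. So $BC^{q''+q'}$ is a sum of negligible modules. ♦

**Proof of Theorem 8:** Conditions (iii) and (iv) are equivalent by Lemma 5 and Proposition 6. Assume (iv). Theorem 10 applies to $S$, and Lemma 11 then gives $\dim A_n=O(n^{d-1})$. So the $[S_i^*,S_j]$ lie in a Schatten class. The opposite algebra satisfies (iv) with the unitaries $U_l^{-1}$, so the same holds for $R$. Thus (iv) implies (ii), which implies (i).

Now assume (i). By Proposition 3, $J$ is balanced and Lemma 12 is available. With respect to $(A\ominus C^k)\oplus C^k$ write
$$S_i=\begin{pmatrix}T_i&0\\ B_i&T_i'\end{pmatrix}.$$
Here $T$ is the left shift of $A/C^k$, which is essentially normal by Proposition 6 and Theorem 10. So both $\sum S_i^*S_i$ and $\sum T_i^*T_i$ equal $I$ modulo compact operators. Hence the $B_i$ are compact, and the restriction $T'$ of $S$ to $C^k$ is a spherical unitary in the Calkin algebra.

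Let $\mathfrak a_k$ be the sum of $C$ and the left annihilator of $C^k$. The essential spectrum of $T'$ lies in the zero set of $\mathfrak a_k$ in $\mathbb C^d$. By Lemma 11, each $C^k$ has a Hilbert polynomial. Let $r\ge0$ be least such that one of these polynomials has degree less than $r$. The same then holds for all larger $k$. The ideals $\mathfrak a_k$ increase with $k$ and become stationary, because $A/C$ is Noetherian. Fix $k$ beyond both thresholds.

Suppose that $r\ge1$. By Lemma 11 and the minimality of $r$, the zero set of $\mathfrak a_k$ has dimension at least $r$. Choose a homogeneous prime $\mathfrak p\supseteq\mathfrak a_k$ with $\dim A/\mathfrak p\ge r$, and apply Lemma 12 to $M=C^k$. Since $C^{k+q}$ is a finitely generated right ideal, some $g\notin\mathfrak p$ satisfies $gC^{k+q}=0$. But then $g\in\mathfrak a_{k+q}=\mathfrak a_k\subseteq\mathfrak p$, a contradiction.

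So $r=0$ and $C^k$ is finite dimensional. As $C^j$ vanishes in degrees below $2j$, the ideal $C$ is nilpotent. ♦

**Proof of Theorem 9:** Sufficiency is the Arveson–Douglas theorem. Let $S$ be essentially normal. As above, with $k=1$, the restriction of $S$ to $C$ is a spherical unitary in the Calkin algebra. In particular $C_{n+1}=\sum x_iC_n$ for large $n$. So $C$ and its powers are finitely generated left ideals.

Let $r$ be the dimension of the zero set of $\mathfrak a_1$, with $r=0$ if this set is empty. Suppose that $r\ge1$. Then $\dim C_n=O(n^{r-1})$ by Lemma 11. Choose a homogeneous prime $\mathfrak p\supseteq\mathfrak a_1$ with $\dim A/\mathfrak p=r$. By Proposition 3 and Lemma 12 for the opposite algebra, $C^{q+1}g=0$ for some $q$ and some $g\notin\mathfrak p$. The ideal $C\cap AgA$ is then nilpotent, hence zero. So $gC=0$ and $g\in\mathfrak p$, a contradiction.

Thus $r=0$. By Lemma 11, $C$ is finite dimensional, hence nilpotent, hence zero. ♦

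We turn to Theorem 10. The layers $\mathfrak C^jN/\mathfrak C^{j+1}N$ are commutative modules. However, their induced norms need not be quotient norms of finite multiplicity, so (1.2) does not apply to them directly. We extend (1.2) in two steps.

A *transform* of a graded submodule $L\subseteq\mathcal P\otimes E$ is a module $\{g\,\xi(\gamma z):\xi\in L\}$ with $g\in GL(E)$ and $\gamma\in GL_d(\mathbb C)$. For a Hermitian $d\times d$ matrix $h$ we write $e^H\phi=\phi\circ e^h$. In degree $n$ the generator is the self-adjoint operator $H=n\sum h_{ij}Z_jZ_i^*$. The exponential conjugation below is in the spirit of Combes and Thomas [CT].

**Lemma 13.** *Given $L$, there are $c,\theta>0$ with the following property. Let $P$ be the projection onto any transform of $L$, let $Q=I-P$, and let $\|h\|\le\theta n^{-1/2}$. Then in degree $n\geq 1$,*
$$\|e^HPe^{-H}\|\le2,\qquad\|e^HQZ_i^*Pe^{-H}\|\le c\,n^{-1/2}.$$

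**Proof:** We first show that (1.2) holds for all transforms with one constant. Regard the entries of $y=(g,\gamma)$ as new variables. Let $\tilde L\subseteq\mathbb C[z,y]\otimes E$ be generated by the polynomials $\tilde\xi=g\,\xi(\gamma z)$ with $\xi\in L$ homogeneous. This module is bigraded.

In bidegree $(n,t)$, the norm of $\mathbb C[z,y]$ is $\binom{n+t}{n}^{-1/2}$ times the tensor product norm $\|\cdot\|_\otimes$. Since $\binom{n+t}{n}=\frac{n+t}{n}\binom{n+t-1}{n-1}$, estimate (1.2) for $\tilde L$ becomes
$$\operatorname{dist}_\otimes(n^{-1}\partial_{z_i}\Xi,\tilde L)\le c\,n^{-1/2}\|\Xi\|_\otimes\qquad(\Xi\in\tilde L_{n,t}).$$
Let $y_0$ be a pair of invertible matrices, scaled so that $|y_0|=1$. Evaluation at $y_0$ is contractive for $\|\cdot\|_\otimes$, and it maps $\tilde L$ onto the corresponding transform. Take $\Xi=\langle y,y_0\rangle^j\tilde\xi$. The formula $\|y^\alpha\|^2=\alpha!/|\alpha|!$, in coordinates having $y_0$ as a basis vector, gives $\|\Xi\|_\otimes\to\|\tilde\xi(\cdot,y_0)\|$ as $j\to\infty$. The uniform estimate follows.

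Let $P_t$ be the projection onto $e^{tH}\operatorname{ran}P$, which is again a transform. In degree $n$,
$$\frac{dP_t}{dt}=(I-P_t)HP_t+P_tH(I-P_t),$$
and this has norm at most $c\sqrt n\,\|h\|$ by the uniform estimate. So $\|P_1-P_{-1}\|\le\frac12$ if $\theta$ is small.

The idempotent $G=e^HPe^{-H}$ has the range of $P_1$ and the kernel of $P_{-1}$. Hence
$$\|\phi\|\ge\|P_{-1}\phi\|=\|P_{-1}G\phi\|\ge\tfrac12\|G\phi\|,$$
which is the first bound. The second operator is $(I-G)(e^HZ_i^*e^{-H})G$, and its middle factor is a combination of the $Z_j^*$ with bounded coefficients. Since $I-G=(I-G)(I-P_1)$ and $G=P_1G$, the uniform estimate gives the second bound. ♦

Now we let the multiplicity and the degree of the generators grow. A linear map $\pi$ from a Hilbert space $\mathcal K$ into $\mathcal P_m\otimes E$ will also be viewed as a polynomial with values $\pi(z):\mathcal K\to E$.

**Proposition 14.** *Let $L\subseteq\mathcal P\otimes E$ be a graded submodule and let $\kappa,\delta>0$. There is a constant $c$ such that the following holds for all sufficiently large $m$. Let $\mathcal K$ be any finite dimensional Hilbert space. Let $\pi$ map $\mathcal K$ onto $(\mathcal P_m\otimes E)\ominus L_m$ at cost $m^\kappa$, with $\|\pi\|\le m^\kappa$. Put $K=\{\xi\in\mathcal P\otimes\mathcal K:\pi\xi\in L\}$. Then*
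$$\operatorname{dist}(Z_i^*\xi,K)\le c\,l^{-1/2}\|\xi\|\qquad(\xi\in K_l,\ l\ge m^{1+\delta}).$$

**Proof:** Adjoining $L_m$ to $\mathcal K$, with $\pi$ the identity on it, adds an orthogonal summand $\mathcal P\otimes L_m$ to $K$. So we may assume that $\pi$ maps onto $\mathcal P_m\otimes E$. Then $\xi\mapsto\pi\xi$ maps $\mathcal P_n\otimes\mathcal K$ onto $\mathcal P_{n+m}\otimes E$ at cost $m^\kappa$. Fix an integer $D$, depending only on $d,\kappa,\delta$, such that
$$l^{d+2\kappa}(m/l)^{D/2}\le l^{-d-1},$$
and let $m\ge D$. All degrees $n$ below lie between $l-1$ and $2l$. All constants depend only on $L,\kappa,\delta$.

*Local models.* For a unit vector $v$ put $\zeta=\langle z,v\rangle$, and let $Z_v$ be multiplication by $\zeta$. Write
$$\pi=\zeta^{m-D}\tau_v+\rho_v,$$
where $\rho_v$ consists of the terms of degree greater than $D$ in the coordinates orthogonal to $v$. Then $\tau_v$ maps $\mathcal K$ onto $E'=\mathcal P_D\otimes E$. Let $P_v=I-Q_v$ be the projection onto $K^v=\{\xi:\tau_v\xi\in L\}$. In each degree it depends continuously on $v$.

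Let $L'\subseteq\mathcal P\otimes E'$ be the inverse image of $L$ under multiplication. Then $K^v$ is the orthogonal sum of $\mathcal P\otimes\ker\tau_v$ and a unitary copy of a transform of $L'$. So Lemma 13 applies to $P_v$ with uniform constants.

*Localized vectors.* Decreasing $\theta$ so that Lemma 13 holds up to degree $2l$, define
$$\|\phi\|_v=\sup\{\|e^H\phi\|:h=h^*,\ \langle hv,v\rangle=0,\ \|h\|\le\theta l^{-1/2}\}.$$
For these $h$ we have $|e^{\pm h}v|\le1+c/l$. Hence $\|\zeta^na\|_v\le c|a|$ for $a\in\mathcal K$. Also $e^HZ_v^*e^{-H}$ is the adjoint of multiplication by $\langle z,e^{-h}v\rangle$. Together with Lemma 13, this shows that the operators
$$P_v,\quad Q_v,\quad Z_i^*,\quad (Z_v^*)^m,\quad \sqrt l\,Q_vZ_i^*P_v$$
are uniformly bounded for $\|\cdot\|_v$.

For a unit vector $u$ put $s=(1-|\langle u,v\rangle|^2)^{1/2}$. If $s>0$, the matrix
$$h=\frac{\theta}{2\sqrt l}\Big(\frac{uu^*-vv^*}{s}+sI\Big)$$
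is admissible, and $\langle hu,u\rangle=\theta s/\sqrt l$. As $|\phi(u)|\le\|e^H\phi\|\,|e^{-h}u|^n$, we get
$$|\phi(u)|\le c\,\|\phi\|_v\,e^{-\theta s\sqrt l/2}.\tag{3.1}$$
Since $\sigma\{u:s\le t\}=t^{2d-2}$, for fixed $j\ge0$ and $\lambda>0$ we have
$$b_n\int s^{2j}e^{-\lambda s\sqrt l}\,d\sigma(u)=O(l^{-j}).\tag{3.2}$$
By the Cauchy–Schwarz inequality,
$$\|\rho_v(u)\|^2\le m^{2\kappa}\sum_{j>D}\binom mjs^{2j}(1-s^2)^{m-j}\le m^{2\kappa}(ms^2)^D.$$
With (3.1) this gives
$$\|\rho_v(u)\|\,|\phi(u)|\le c\,m^\kappa(m/l)^{D/2}\|\phi\|_v.\tag{3.3}$$
If $\phi\in K^v$ has degree $l-1$ or $l$, then $\pi\phi\equiv\rho_v\phi$ modulo $L$. So (1.1), (3.3) and the cost of $\pi$ give
$$\operatorname{dist}(\phi,K)\le c\,l^{-d-1}\|\phi\|_v.\tag{3.4}$$

*Splitting the reproducing kernel.* For $a\in\mathcal K$ write
$$\zeta^la=\phi_v(a)+\psi_v(a)+\omega_v(a),\qquad\phi_v(a)=P_v(\zeta^la),\quad\psi_v(a)=(Z_v^*)^mQ_v(\zeta^{l+m}a).$$
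All three terms have $\|\cdot\|_v$-norm at most $c|a|$. We claim that
$$\|P_K\psi_v(a)\|\le c\,l^{-d-1}|a|,\qquad\|\omega_v(a)\|\le c\,(m/l)|a|.\tag{3.5}$$

Choose $\beta:E\to\mathcal K$ with $\pi\beta=\zeta^mI$ and $\|\beta\|\le m^\kappa$. Then $\tau_v\beta=\zeta^DI$. For $\xi\in K_l$ we get
$$\tau_v(\zeta^m\xi+\beta\rho_v\xi)=\zeta^D\pi\xi\in L.$$
Therefore $\langle\xi,\psi_v(a)\rangle=-\langle\beta\rho_v\xi,Q_v(\zeta^{l+m}a)\rangle$. Now (1.1) and (3.3) give the first bound in (3.5).

For the second bound choose orthonormal coordinates with $\zeta=z_1$, and let $|a|=1$. For $l<n\le l+m$ put $\chi_i=Q_vZ_i^*P_v(\zeta^na)$. Then $\|\chi_i\|_v\le c\,l^{-1/2}$. By (3.1) and (3.2), $\|Z_j\chi_i\|\le c/l$ for $j\ge2$.

From $\sum Z_iZ_i^*=I$ and $Q_vZ_iP_v=0$ we get $\sum Q_vZ_i\chi_i=0$. Hence $\|Q_vZ_1\chi_1\|\le c/l$. By Lemma 13, also $\|P_vZ_1\chi_1\|\le c\,l^{-1/2}\|\chi_1\|\le c/l$. Consequently
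$$\|\chi_1\|^2\le\sum_j\|Z_j\chi_1\|^2\le c/l^2.$$
Since $Z_v^*Q_v(\zeta^na)=Q_v(\zeta^{n-1}a)-\chi_1$, summing over the $m$ values of $n$ proves (3.5).

*Integration.* On $\mathcal P_l\otimes\mathcal K$ define
$$\Phi\eta=b_l\int\phi_v(\eta(v))\,d\sigma(v),$$
and define $\Psi,\Omega$ in the same way from $\psi_v,\omega_v$. By (1.1), $\Phi+\Psi+\Omega=I$. By (3.4) and (3.5), the operators $(I-P_K)\Phi$ and $P_K\Psi$ have norm at most $c/l$. The geometric mean of the bounds (3.1) and (3.5) gives
$$|\omega_v(a)(u)|\le c\,(m/l)^{1/2}e^{-\theta s\sqrt l/4}|a|.$$
By (3.2) and Schur's test, $\|\Omega\|\le\frac12$ for large $m$.

Let $\xi\in K_l$ be a unit vector, and put $\eta=(I-\Omega)^{-1}\xi$. Then $\|\eta\|\le2$ and $\xi=P_K(\Phi\eta+\Psi\eta)$. So $\|\xi-\Phi\eta\|\le c/l$. In the integral for $Z_i^*\Phi\eta$, split the integrand by $P_v+Q_v$. The first part lies within $c/l$ of $K$, by (3.4). The second has norm at most $c\,l^{-1/2}$, by (3.1), (3.2) and Schur's test. ♦

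The twisted central series enters only through the next lemma, which moves commutators away from the left end of a word.

**Lemma 15.** *Suppose that $A$ has a contractive twisted central series.*

*(i) Every $f\in\mathfrak C_p\otimes F_{n-p}$ satisfies $\operatorname{dist}(f,J)\le c\,(p/n)^{1/2}\|f\|$.*

*(ii) There is $\kappa$ such that, for all large $m$ and all $n\ge m$, some linear map $\mathfrak C_n\to\mathcal P_{n-m}\otimes\mathfrak C_m$ of norm at most $(2n/m)^\kappa$ preserves classes modulo $J$.*

**Proof:** Let $k$ be the length of the series. Apply (2.1) to the $k$ blocks of length $t$ which follow the first $p$ letters. If $p+kt\le n$, this gives, for $f\in\mathfrak C_p\otimes F_{n-p}$,
$$f\equiv\sum_{X\ne\emptyset}f_{X,t}\pmod J,\qquad f_{X,t}\in F_{|X|t}\otimes\mathfrak C_p\otimes F,\qquad\|f_{X,t}\|\le\|f\|,\tag{3.6}$$
with $f_{X,t}$ linear in $f$.

(i) Let $\Lambda_j$ be the projection of $F_n$ onto $F_{jp}\otimes\mathfrak C_p\otimes F_{n-(j+1)p}$. These projections commute. A product of $k$ distinct ones has range in $J$, because $C^k=0$. So $\sum_j\|\Lambda_j\psi\|^2\le k$ for every unit vector $\psi\in F_n\ominus J_n$.

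Put $q=\lfloor(n-p)/kp\rfloor$. If $q=0$ the estimate is trivial. Otherwise add (3.6) over $t=p,2p,\dots,qp$ to get
$$q\,|\langle f,\psi\rangle|\le\|f\|\sum_X\sum_{j=1}^q\|\Lambda_{|X|j}\psi\|\le2^k\sqrt{kq}\,\|f\|.$$

(ii) Let $t=\lfloor n/(k+2)\rfloor\ge1$. Let $G_1$ and $G_2$ be the groups permuting the positions $1,\dots,2t$ and $t+1,\dots,n$. Every permutation lies in $G_2G_1G_2$. Indeed, $G_2$ brings the letters destined for the first $t$ positions into the first $2t$, then $G_1$ puts them in place, and $G_2$ arranges the rest. If $\Pi_i$ is the projection onto the $G_i$-invariant tensors, averaging over all permutations gives
$$\|f-\operatorname{sym}f\|\le2\|f-\Pi_1f\|+4\|f-\Pi_2f\|\qquad(f\in F_n).$$
By duality, addition maps $(\mathfrak C_{2t}\otimes F_{n-2t})\oplus(F_t\otimes\mathfrak C_{n-t})$ onto $\mathfrak C_n$ at bounded cost. Apply (3.6) with $p=2t$ to the first summand. We obtain a map $\mathfrak C_n\to F_t\otimes\mathfrak C_{n-t}$ of bounded norm which preserves classes modulo $J$.

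Put $m'=\lfloor m/k\rfloor$. Repeating this step $O(\log(2n/m))$ times on the last factor gives a class preserving map $\mathfrak C_n\to F_{n-m'}\otimes\mathfrak C_{m'}$. Its norm is at most a fixed power of $2n/m$.

Now split the first factor as $\mathcal P_{n-m'}\oplus\mathfrak C_{n-m'}$, and apply the same construction to the second summand. After $k$ rounds the remainder lies in $\mathfrak C^k\subseteq J$. The other terms lie in the spaces $\mathcal P_{n-jm'}\otimes\mathfrak C_{m'}^{\otimes j}$, $1\le j<k$, and these are contained in $\mathcal P_{n-m}\otimes\mathfrak C_m$. ♦

**Proof of Theorem 10:** Write $\mu$ for the multiplication maps $F_p\otimes N_n\to N_{n+p}$, which are coisometries. Put $N^j=\mathfrak C^jN$, so that $N^0=N$ and $N^k=0$. Consider the following statement, a weak form of Shalit's stable division [Sh].

$(G_j)$ *For each $\varepsilon>0$ there is $\delta\in(0,1)$ such that, for large $n$ and $n^{1-\delta}\le m\le n$, the map $\mu$ takes $\mathcal P_{n-m}\otimes N^j_m$ onto $N^j_n$ at cost $n^\varepsilon$.*

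*Step 1. The layers.* Statement $(G_0)$ follows from Lemma 15(ii), applied to the nonsymmetric part of a representative of least norm. Assume $(G_j)$. Give the $\mathcal P$-module $M=N^j/N^{j+1}$ the quotient norm.

First iterate $(G_j)$ with $\varepsilon=1$, descending from degree $n$ to a fixed large degree $m_0$. The successive costs are at most $n,\ n^{1-\delta/2},\ n^{(1-\delta/2)^2},\dots$. So the contraction $\mathcal P_{n-m_0}\otimes M_{m_0}\to M_n$ is onto at cost $n^{2/\delta}$. Let $L$ be the kernel of $\mathcal P\otimes M_{m_0}\to M$. For large $m$ the map
$$N^j_m\to M_m\cong(\mathcal P_{m-m_0}\otimes M_{m_0})\ominus L_{m-m_0}$$
therefore satisfies the hypotheses of Proposition 14, with a fixed $\kappa$. The module $K$ of that Proposition is the kernel of $\mathcal P\otimes N^j_m\to M$.

Now fix $\varepsilon$, take $\delta$ from $(G_j)$, let $n$ be large, and put $m=\lceil n^{1-\delta/2}\rceil$. Let $\|\cdot\|'$ be the norm of $M_{m+l}$ as a quotient of $\mathcal P_l\otimes N^j_m$. Proposition 14 applies to all $l\ge\frac12n^{1-\delta/4}$. Together with $\sum Z_iZ_i^*=I$ and $\sum Z_i^*Z_i\ge I$, it gives two facts for these $l$:

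(a) multiplication maps $\mathcal P_1\otimes K_l$ onto $K_{l+1}$ at cost $1+c/l$;

(b) $\sum_i\|x_ia\|'^{\,2}\ge(1-c/l)\|a\|'^{\,2}$ for $a\in M_{m+l}$.

In degrees from $n$ to $2n$, statement $(G_j)$ gives $\|a\|\le\|a\|'\le(2n)^\varepsilon\|a\|$. Iterating (b), we obtain
$$\sum_{|\alpha|=p}\|x^\alpha a\|^2\ge c^{-1}n^{-2\varepsilon}\|a\|^2\qquad(a\in M_n,\ p\le n),\tag{3.7}$$
where $x^\alpha$ runs over the words of length $p$.

To prove $(G_{j+1})$, let $0<\delta'\le\delta/4$ and $n^{1-\delta'}\le m'\le n$. Then $m'-m\ge m'/2$ for large $n$. By $(G_j)$, a unit vector $a\in N^{j+1}_n$ equals $\mu\xi$ for some $\xi\in K_{n-m}$ with $\|\xi\|\le n^\varepsilon$. By (a), $\xi$ is the symmetrization of some
$$\eta\in\mathcal P_{n-m'}\otimes K_{m'-m},\qquad\|\eta\|\le(2n/m')^cn^\varepsilon.$$
The difference $\xi-\eta$ lies in $\mathfrak C_{n-m}\otimes N^j_m$. By Lemma 15(ii), it has the same image under $\mu$ as an element of $\mathcal P_{n-m'}\otimes\mathfrak C_{m'-m}\otimes N^j_m$ obeying a bound of the same form.

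Both $K_{m'-m}$ and $\mathfrak C_{m'-m}\otimes N^j_m$ are mapped contractively into $N^{j+1}_{m'}$. So $a$ has a preimage in $\mathcal P_{n-m'}\otimes N^{j+1}_{m'}$ of norm at most $(2n^{\delta'})^cn^\varepsilon$, with $c$ independent of $\delta'$. For small $\delta'$ and large $n$ this is at most $n^{2\varepsilon}$. Thus $(G_{j+1})$ holds. By induction, (3.7) holds for every layer and every $\varepsilon>0$.

*Step 2. A lower bound on $N$.* Put $p=\lfloor n^{1/(d+1)}\rfloor$, so that $b_p\,p/n\le c/p$. Let $(e_\nu)$ be an orthonormal basis of $\mathcal P_p$, and define
$$Wa=(e_\nu a)_\nu\in N_{n+p}^{\,\oplus b_p}\qquad(a\in N_n).$$
The unitary group acts irreducibly on $\mathcal P_p$. So if $G\ge0$ is supported on $\mathcal P_p\otimes\mathcal P_p$ and commutes with the diagonal action, Schur's lemma gives
$$\sum_\nu\langle G(e_\nu\otimes f),e_\nu\otimes f\rangle\le b_p^{-1}(\operatorname{tr}G)\|f\|^2\qquad(f\in F_p).\tag{3.8}$$
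The same holds when $f$ has coefficients in another Hilbert space.

Write $a=\mu f$ with $f\in F_p\otimes N_{n-p}$ and $\|f\|=\|a\|$. Split $e_\nu\otimes f$ into the part which is symmetric in the first $2p$ letters and the rest. Then (3.8) and Lemma 15(i) give
$$\|Wa\|^2\le c\,(b_{2p}/b_p+b_p\,p/n)\|a\|^2\le c\|a\|^2.$$
The operator $W$ is triangular with respect to the filtration $(N^j)$. Since $\mathfrak C_p$ annihilates each layer, (3.7) bounds its $k$ diagonal blocks from below by $c^{-1}n^{-\varepsilon}$. Estimating the components of $a$ one layer at a time, we get $\|a\|\le c\,n^{k\varepsilon}\|Wa\|$. Hence, for every $\varepsilon>0$,
$$\|a\|\le c_\varepsilon n^\varepsilon\|Wa\|\qquad(a\in N_n,\ n\text{ large}).\tag{3.9}$$

*Step 3. Removing the factor $n^\varepsilon$.* Let $a\in N_n$ and $t^2=\sum\|x_ia\|^2$. Choose $f_i\in F_p\otimes N_{n+1-p}$ with $\mu f_i=x_ia$ and $\|f_i\|=\|x_ia\|$. Put $Y_i=Z_i^*\operatorname{sym}:F_p\to\mathcal P_{p-1}$ and
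$$a'=\sum_i\mu\big((Y_i\otimes I)f_i\big).$$
Then $\|a'\|^2\le(1+d/p)t^2$. A symmetric tensor $e\in\mathcal P_p$ equals $\sum_iY_ie\otimes x_i$. So, with $\Delta_i=Y_i\otimes I-I\otimes Y_i:F_p\otimes F_p\to F_{2p-1}$,
$$e_\nu(a-a')=\sum_i\mu\big((\Delta_i\otimes I)(e_\nu\otimes f_i)\big).\tag{3.10}$$

For $\psi\in\mathcal P_{2p-1}$, let $\psi_j$ be obtained by inserting the letter $x_i$ at position $j$. Then
$$\Delta_i^*\psi=\frac1p\sum_{j\le p}\psi_j-\frac1p\sum_{j>p}\psi_j,\qquad\langle\psi_j,\psi_{j'}\rangle=\|Z_i^*\psi\|^2\quad(j\ne j').$$
Hence $\|\Delta_i^*\psi\|^2\le2\|\psi\|^2/p$. So $G=\sum\Delta_i^*\operatorname{sym}\Delta_i$ satisfies the hypotheses of (3.8) and has trace at most $2d\,b_{2p-1}/p$.

In (3.10), apply (3.8) to the part which is symmetric in the first $2p-1$ letters, and Lemma 15(i) to the rest. This gives
$$\|W(a-a')\|^2\le c\,(1/p+b_p\,p/n)\,t^2\le c\,t^2/p.$$
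By (3.9), $\|a\|\le(1+c_\varepsilon n^\varepsilon p^{-1/2})\,t$.

For the reverse inequality take $f$ as in Step 2, and split $x_i\otimes f$ by symmetry in the first $p+1$ letters. By Lemma 15(i),
$$t\le\Big(\sqrt{\tfrac{p+d}{p+1}}+c\sqrt{p/n}\Big)\|a\|.$$
Thus on $N_n$, for every $\gamma<1/(4d+4)$,
$$\sum T_i^*T_i=I+O(n^{-2\gamma}).$$

Finally, $\sum T_iT_i^*=I$ in positive degrees, and $[T_i,T_j]=O(n^{-1/2})$ by Lemma 15(i). In the identity
$$\sum_{i,j}[T_i^*,T_j]^*[T_i^*,T_j]=\sum_{i,j}\big(T_j^*T_iT_i^*T_j-T_j^*T_iT_jT_i^*-T_iT_j^*T_i^*T_j+T_iT_j^*T_jT_i^*\big),$$
each of the four sums on the right is therefore $I+O(n^{-2\gamma})$ on $N_n$. So the left side is $O(n^{-2\gamma})$. ♦

## 4. Representations of Cuntz Algebras

The *maximal $J$-piece* of a tuple $V$ is its compression to the joint kernel of the operators $f(V)^*$, $f\in J$. This is the largest co-invariant subspace on which the compression satisfies $J$. For $J=\mathfrak C$ it is the maximal commuting piece.

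We use three results of [BBD]. The maximal commuting piece of a representation of the Cuntz algebra $\mathcal O_d$ is trivial or a spherical unitary (their Theorem 19). A spherical unitary is the maximal commuting piece of its minimal isometric dilation (their Theorem 15). That dilation is a direct integral of GNS representations of Cuntz states, with respect to the spectral measure (their Theorem 18).

For general $J$, Popescu [Po2] dilates a row contraction satisfying $J$ to the direct sum of a multiple of $S$ and a row coisometry. For our ideals the second summand can be identified. Let $\Sigma$ be the set of unit vectors in $\mathbb C^d$ at which $J$ vanishes.

**Theorem 16.** *Suppose that $S$ is essentially normal, as it is when $A$ has a contractive twisted central series.*

*(i) $C^*(S)$ contains the compact operators, and the quotient is $C(\Sigma)$.*

*(ii) The images of $S$ under representations of $C^*(S)$ are exactly the maximal $J$-pieces of tuples of isometries with orthogonal ranges. They are the tuples $(S\otimes I)\oplus U$, with $U$ a spherical unitary having spectrum in $\Sigma$.*

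*(iii) Let $T$ be a row contraction on $\mathcal H$ satisfying $J$. The maximal $J$-piece of its minimal isometric dilation defines a representation $\pi$ of $C^*(S)$ for which $\mathcal H$ is cyclic and*
$$P_{\mathcal H}\,\pi\big(S^\alpha(S^\beta)^*\big)|_{\mathcal H}=T^\alpha(T^\beta)^*$$
*for all words $\alpha,\beta$. The Cuntz part of the dilation is a direct integral of GNS representations of Cuntz states at points of $\Sigma$.*

**Proof:** The vacuum is cyclic and its projection lies in $C^*(S)$. So $C^*(S)$ contains the compact operators. The quotient is commutative, with spectrum contained in $\Sigma$. For $v\in\Sigma$ the unit vectors $\psi_n=\bar v^{\otimes n}$ lie in $A_n$, and $S_i^*\psi_n=\bar v_i\psi_{n-1}$. The vectors $n^{-1/2}(\psi_{n+1}+\dots+\psi_{2n})$ then show that $v$ lies in the essential spectrum. This proves (i). It follows that the representations of $C^*(S)$ are given by the tuples listed in (ii).

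By the Wold decomposition [Po1], a tuple of isometries with orthogonal ranges is the direct sum of a multiple of the left creation operators and a tuple $W$ satisfying the Cuntz relations. The maximal $J$-piece of the first summand is $S\otimes I$. That of $W$ is a row coisometry satisfying $J$, so it is commuting by Proposition 3. It is therefore the part of the maximal commuting piece of $W$ with spectrum in $\Sigma$. By the second result quoted above, every spherical unitary with spectrum in $\Sigma$ arises in this way. This proves (ii).

In (iii), $\mathcal H$ is co-invariant and lies in the space of the maximal $J$-piece. It is cyclic for the isometric dilation, hence also for this piece. This gives $\pi$. It also shows that $W$ is the minimal isometric dilation of the spherical unitary $U$, and the last assertion follows. ♦

We end with the left shift alone. Proposition 3 and Theorem 8 suggest that $S$ might be essentially normal whenever $C$ is nilpotent and $|w|\le|z|$ at every triangular point. This fails because of noncyclic polynomials in the Drury–Arveson space, of the kind studied in [APRSS].

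**Example 17.** Take six variables $x_1,\dots,x_4,y,u$, and put $q=x_1^2+\dots+x_4^2$. Let $J$ be generated by
$$[x_i,x_j],\quad x_iu,\quad ux_i,\quad yx_i,\quad uy,\quad y^2,\quad yu^2-qy.$$
Then $C\subseteq AyA$ and $(AyA)^2=0$. At a triangular point, $y$ is a nonzero multiple of $e_{12}$. So $x_i(w)=0$ and $u(w)^2=q(z)$, which gives $|w|\le|z|$.

On the Boson Fock space over $\mathbb C^4$, the Laplacian of $q^n$ gives
$$q(Z)^*q^n=\frac{2n+2}{2n-1}\,q^{n-1}.$$
Hence $\|q^n\|^2\asymp n^{3/2}$. So the series $\sum_{n\ge0}q^n/\|q^n\|^2$ converges to a vector in $\mathcal H=\ker(I-q(Z)^*)$, and $P_{\mathcal H}1\ne0$.

On $\mathcal H\oplus\mathbb C$ let $x_i$ act as $P_{\mathcal H}Z_i|_{\mathcal H}\oplus0$, let $u$ act as $0\oplus1$, and let $y$ send $h\oplus\lambda$ to $\lambda P_{\mathcal H}1\oplus0$. This is a row coisometry satisfying $J$, and $yu\ne uy$. By Proposition 3, $S$ is not essentially normal.

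We do not know whether essential normality of $S$ alone always forces $C$ to be nilpotent.

## References

[APRSS] A. Aleman, K.-M. Perfekt, S. Richter, C. Sundberg, J. Sunkes, *Cyclicity in the Drury–Arveson space and other weighted Besov spaces*, arXiv:2301.04994.

[Ar1] W. Arveson, *Subalgebras of C\*-algebras III: Multivariable operator theory*, Acta Math. 181 (1998).

[Ar2] W. Arveson, *The Dirac operator of a commuting d-tuple*, J. Funct. Anal. 189 (2002).

[BBD] B. V. R. Bhat, T. Bhattacharyya, S. Dey, *Standard noncommuting and commuting dilations of commuting tuples*, Trans. Amer. Math. Soc. 356 (2004).

[BD] C. Bruce, A. Dor-On, *A proof of the Arveson–Douglas conjecture*, arXiv:2611.37464.

[BDZ] B. V. R. Bhat, S. Dey, J. Zacharias, *Minimal Cuntz–Krieger dilations and representations of Cuntz–Krieger algebras*, arXiv:math/0505499.

[BGN] S. Bhattacharjee, O. Giselsson, S. Neshveyev, *Cartan subproduct systems*, arXiv:2512.17690.

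[Ca] E. Calabi, *Isometric imbedding of complex manifolds*, Ann. of Math. 58 (1953).

[CT] J. M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).

[DFT] L. Ding, X. Fang, X. Tang, *The homogeneous Arveson–Douglas theorem*, arXiv:2611.41335.

[Do] R. G. Douglas, *A new kind of index theorem*, in Analysis, Geometry and Topology of Elliptic Operators, World Scientific, 2006.

[EE] M. Engliš, J. Eschmeier, *Geometric Arveson–Douglas conjecture*, Adv. Math. 274 (2015).

[GW] K. Guo, K. Wang, *Essentially normal Hilbert modules and K-homology*, Math. Ann. 340 (2008).

[Je] S. A. Jennings, *On rings whose associated Lie rings are nilpotent*, Bull. Amer. Math. Soc. 53 (1947).

[Ka] M. Kapranov, *Noncommutative geometry based on commutator expansions*, J. Reine Angew. Math. 505 (1998).

[KS] E. T. A. Kakariadis, O. M. Shalit, *On operator algebras associated with monomial ideals in noncommuting variables*, arXiv:1501.06495.

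[Po1] G. Popescu, *Isometric dilations for infinite sequences of noncommuting operators*, Trans. Amer. Math. Soc. 316 (1989).

[Po2] G. Popescu, *Operator theory on noncommutative varieties*, Indiana Univ. Math. J. 55 (2006).

[Sh] O. M. Shalit, *Stable polynomial division and essential normality of graded Hilbert modules*, J. London Math. Soc. 83 (2011).

[SS] O. M. Shalit, B. Solel, *Subproduct systems*, Doc. Math. 14 (2009).

[Vi] A. Viselter, *Cuntz–Pimsner algebras for subproduct systems*, arXiv:1107.2812.

[WZ] P. Wang, C. Zhao, *Polydisc version of Arveson's conjecture*, arXiv:1609.07777.
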